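\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}

\title{Shortest lattice vectors with bounded subdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the complexity of the shortest vector problem for lattices whose bases have bounded subdeterminants.
An integer lattice is $\Delta$-modular if the maximal minors of a basis lie between $-\Delta$ and $\Delta$.
For such lattices, the problem was known to be tractable in the maximum norm, while results for the Euclidean norm required $\Delta\le 2$ or a basis of a special shape.
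We show that it is fixed-parameter tractable in $\Delta$ for the Euclidean norm and, more generally, for the weighted $\ell_p$-norm with any fixed integer $p$.
The algorithm is deterministic and lists all vectors whose length is within a constant factor of the minimum.
For fixed $\Delta$, we also solve the problem in polynomial time for all symmetric norms at once. In this generality it is W[1]-hard.

The main step is to project away at most $\log_2\Delta$ obstructions to unimodularity.
Afterwards, every short vector is found by linear programming from a few of its entries.
\end{abstract}

\maketitle

\section{Introduction}
A lattice $\Lambda\subseteq\Z^m$ of rank $n$ is \emph{$\Delta$-modular} if it has a basis $A\in\Z^{m\times n}$ all of whose $n\times n$ minors lie between $-\Delta$ and $\Delta$.
This holds in particular if $A$ is totally $\Delta$-modular, meaning that its minors of all sizes lie in this range.
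The shortest vector problem
\[
    \min\{\|Ax\|_p : x\in\Z^n\setminus\{0\}\}
\]
is NP-hard under randomized reductions already for $p=2$, as shown by Ajtai~\cite{Ajtai}.
The question of whether it becomes polynomially solvable for fixed $\Delta$ is the lattice counterpart of Shevchenko's conjecture~\cite{Shevchenko} on integer programs with bounded subdeterminants.
Splitting the entries of $Ax$ into unit increments reduces it to $\Delta$-modular integer programs, so the case $\Delta\le2$ follows from the algorithm of Artmann, Weismantel, and Zenklusen~\cite{AWZ}.
To our knowledge, the Euclidean case has been open for every $\Delta\ge3$.

Several partial answers are known.
Gribanov~\cite{Gribanov} and Gribanov, Malyshev, Pardalos, and Veselov~\cite{GMPV} gave fixed-parameter algorithms for bases that are nearly square or have no singular $n\times n$ submatrix.
Kuhlmann and Weismantel~\cite{KW} handled all $\Delta$-modular lattices for $p=\infty$.\footnote{Their result is quoted in~\cite{FGH} for the $\ell_1$-norm. The preprint~\cite{KW} concerns the $\ell_\infty$-norm.}
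They showed that such a lattice contains a nonzero vector with entries in $\{0,\pm1\}$ once its rank is large in terms of $\Delta$.
For finite $p$, a vector of this kind can be far from shortest.

A related question concerns the number of short vectors.
Extending work of Gurjar, Thierauf, and Vishnoi~\cite{GTV}, Gurjar and Vishnoi~\cite{GV} proved that the integer kernel of a totally unimodular matrix has only polynomially many vectors of nearly minimum length, and they asked which other lattices have this property.
Their proof uses Seymour's decomposition of regular matroids; see~\cite{CCZ,Streit} for recent work on that case.
The integer kernel of any totally $\Delta$-modular matrix is a $\Delta$-modular lattice, so the following theorem addresses both questions.

\begin{theorem}\label{thm:main}
    Fix an integer $p\ge1$ and a rational number $\gamma\ge1$.
    Given $\Delta$, a basis of a nonzero $\Delta$-modular lattice $\Lambda\subseteq\Z^m$, and weights $w\in\Q_{>0}^m$, of total encoding length $s$, one can deterministically in time $f(\Delta)\,s^{O(1)}$
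    \begin{itemize}
        \item find a shortest nonzero vector of $\Lambda$ in the norm $(\sum_i w_i|y_i|^p)^{1/p}$, and
        \item list all vectors of $\Lambda$ that are at most $\gamma$ times as long.
    \end{itemize}
    The list has at most $f(\Delta)\,m^{O(1)}$ members.
    The computable function $f$ and the exponents depend only on $p$ and $\gamma$.
\end{theorem}

In particular, the kissing number of $\Lambda$ can be computed within the same time.
Our second result describes what happens when the norm is not fixed.
A norm on $\R^m$ is \emph{symmetric} if it is invariant under permuting and negating coordinates.

\begin{theorem}\label{thm:sym}
    For every constant $\Delta$, given a basis of a nonzero $\Delta$-modular lattice, one can compute in polynomial time a list of nonzero lattice vectors that contains a shortest one for every symmetric norm.
    On the other hand, if $p$ is part of the input, then the shortest vector problem in the $\ell_p$-norm is W[1]-hard with parameter $\Delta$, and it has no $f(\Delta)\,s^{o(\Delta)}$-time algorithm unless the exponential time hypothesis fails.
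\end{theorem}

Our starting point is the work of Fiorini, Gollin, Huynh, Keil, Kwon, Oum, Sharma, and Weltge~\cite{FGH} on graph problems with bounded subdeterminants.
They repeatedly arrange obstructions of determinant at least $2$ along the diagonal of a block matrix, deduce that there are at most $\log_2\Delta$ of them, and reach a tractable instance after a bounded amount of guessing.
For feedback vertex set, they also use that the coefficient matrix cannot contain all $0/1$-patterns.
We carry both arguments over to lattices.
Our obstructions are sets of coordinates of small weight that support a sublattice which is not $1$-modular.
Projecting them away need not produce a $1$-modular lattice.
It does, however, exclude a pattern among the short vectors whose size is independent of $\Delta$, and this keeps $\Delta$ out of the exponent.

Two further ingredients have precedents.
Davies, Hatzel, Knauer, McCarty, and Ueckerdt~\cite{DHKMU} used tools from VC-theory to study the girth of matroids.
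Fixing a few coordinates and then solving a relaxation is the approach of N\"agele, Sudakov, and Zenklusen~\cite{NSZ} to submodular minimization with congruency constraints.

Our method needs the vector sought to be nearly shortest.
It therefore does not resolve the closest vector problem or Shevchenko's conjecture.
We also do not know whether all successive minima of a $\Delta$-modular lattice can be computed efficiently, or whether the function $f$, which is doubly exponential in our proof, can be made singly exponential.

The next two sections provide the structural tools.
We then prove Theorems~\ref{thm:main} and~\ref{thm:sym} in one section each.

\section{Sections and projections}\label{sec:sections}
For a lattice $\Lambda\subseteq\Z^m$, let $\delta(\Lambda)$ be the largest absolute value of a maximal minor of a basis, with $\delta(\{0\})=1$.
This number does not depend on the basis.
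For $U\subseteq[m]$, we write $\overline U=[m]\setminus U$, and we let $y_U$ be the vector that agrees with $y$ on $U$ and is zero elsewhere.
The rows of a matrix $C$ indexed by $U$ form the matrix $C[U]$.
We define the \emph{section} and the \emph{projection}
\[
    \Lambda_U=\{y\in\Lambda:\supp y\subseteq U\}
    \qquad\text{and}\qquad
    \Lambda/U=\{y_{\overline U}:y\in\Lambda\},
\]
and use the notation $W_U$ for subspaces $W$ in the same way.
If $W$ is the span of $\Lambda$, then $W_U$ is the span of $\Lambda_U$.
Bases of sections and projections can be computed in polynomial time via the Hermite normal form~\cite{Schrijver}.

\begin{lemma}\label{lem:product}
    For every $U\subseteq[m]$, we have $\delta(\Lambda_U)\,\delta(\Lambda/U)\le\delta(\Lambda)$.
\end{lemma}
\begin{proof}
    Let $C$ be a basis of $\Lambda_U$, and let the columns of $D$ be vectors of $\Lambda$ whose projections form a basis of $\Lambda/U$.
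    As $\Lambda_U$ is the kernel of the projection, $(C\ D)$ is a basis of $\Lambda$.
    Choose $I\subseteq U$ and $J\subseteq\overline U$ with $|\det C[I]|=\delta(\Lambda_U)$ and $|\det D[J]|=\delta(\Lambda/U)$.
    The rows of $(C\ D)$ in $I\cup J$ form the matrix
    \[
        \begin{pmatrix} C[I] & D[I]\\ 0 & D[J]\end{pmatrix},
    \]
    whose determinant is $\pm\delta(\Lambda_U)\,\delta(\Lambda/U)$.
\end{proof}

Thus, sections and projections of $\Delta$-modular lattices are $\Delta$-modular.
This also verifies our claim about the integer kernel of a totally $\Delta$-modular matrix $B$, which is a section of the lattice $\{(x,Bx):x\text{ integral}\}$.

A \emph{circuit} of $\Lambda$ is a nonzero vector $c$ that generates the section $\Lambda_{\supp c}$.
By Lemma~\ref{lem:product}, every circuit satisfies $\|c\|_\infty\le\delta(\Lambda)$.
It is well known~\cite{Rockafellar} that every $y$ in the span $W$ of $\Lambda$ has a \emph{conformal decomposition} $y=\sum_j\lambda_jc^j$.
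Here the $c^j$ are circuits, the $\lambda_j$ are positive, there are at most $\dim W_{\supp y}$ terms, and
\begin{equation}\label{eq:conformal}
    |y_i|=\sum_j\lambda_j|c^j_i|\qquad\forall i\in[m].
\end{equation}

Given weights $w\in\Q^m_{>0}$, set $\|y\|_w=\sum_iw_i|y_i|$ and $w(U)=\sum_{i\in U}w_i$.
We call a subspace \emph{$\varepsilon$-spread} if all its vectors satisfy $\varepsilon\|y\|_\infty\le\|y\|_w$.
For the span of a lattice, \eqref{eq:conformal} shows that it is enough to check this for circuits.
The next lemma is Grothendieck's classical argument on subspaces of bounded functions (see~\cite[Theorem~5.2]{Rudin}).

\begin{lemma}\label{lem:dimension}
    If $V\subseteq\R^m$ is $\varepsilon$-spread and $U\subseteq[m]$, then $\dim V_U\le(w(U)/\varepsilon)^2$.
\end{lemma}
\begin{proof}
    Let $b^1,\dots,b^d$ be an orthonormal basis of $V_U$ for the inner product $\langle y,z\rangle=\sum_iw_iy_iz_i$, and put $\tau_i=\sum_j(b^j_i)^2$.
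    For $i\in U$, the vector $y=\sum_jb^j_i\,b^j$ satisfies $y_i=\langle y,y\rangle=\tau_i$.
    By the Cauchy--Schwarz inequality, $\varepsilon\tau_i\le\|y\|_w\le\sqrt{w(U)\tau_i}$, and so $\tau_i\le w(U)/\varepsilon^2$.
    The claim follows since $d=\sum_{i\in U}w_i\tau_i$.
\end{proof}

\section{Excluded patterns}
We now show that a few coordinates suffice to tell short vectors apart, up to a small error.
We use two known results.
The first is due to Lee, Paat, Stallknecht, and Xu~\cite{LPSX}, and for $\Delta=1$ to Heller~\cite{Heller}.
It states that a basis of a $\Delta$-modular lattice of rank $d$ has at most $\Delta^2(d^2+d)/2$ nonzero rows that are distinct up to sign.
Such a basis therefore has at most $2\Delta^2d^2+1$ distinct rows.

The second is the $\varepsilon$-net theorem of Haussler and Welzl~\cite{HW}.
A family $\mathcal D$ of subsets of $[m]$ \emph{shatters} a set $T$ if every subset of $T$ equals $D\cap T$ for some $D\in\mathcal D$.
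Suppose that $\mathcal D$ shatters no set of size more than $d\ge1$, and let $\mu\in\Q^m_{\ge0}$ and $0<\eta<1$.
Then some set of at most $\lceil(8d/\eta)\log_2(8d/\eta)\rceil$ coordinates meets every $D\in\mathcal D$ with $\mu(D)>\eta\,\mu([m])$.
(The weighted form follows from the unweighted one by duplicating points.)

For $\beta\ge1$, let $t(\Delta,\beta)$ be the least positive integer $t$ with
\begin{equation}\label{eq:t}
    2^t>(t+1)\bigl(2\Delta^2(\beta t)^4+1\bigr),
\end{equation}
and let $k(\Delta,\beta,\eta)$ be the above bound of Haussler and Welzl for $d=2^t$.
Both $2^t$ and $k$ are bounded by a polynomial in $\Delta$, $\beta$, and $1/\eta$.

\begin{lemma}\label{lem:net}
    Let $t=t(\Delta,\beta)$ and $\cY\subseteq\Z^m$.
    Suppose that for all $y^1,\dots,y^t\in\cY$, the differences $y^j-y^1$ lie in a common $\Delta$-modular lattice of rank at most $(\beta t)^2$.
    Then for all $x\in\R^m$, $\mu\in\Q^m_{\ge0}$, and $0<\eta<1$, there is a set $N\subseteq[m]$ with $|N|\le k(\Delta,\beta,\eta)$ such that
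    \[
        \mu(\supp(y-x))\le\eta\,\mu([m])\qquad\forall y\in\cY\text{ with }y_N=x_N.
    \]
\end{lemma}
\begin{proof}
    By the $\varepsilon$-net theorem, it suffices to show that $\{\supp(y-x):y\in\cY\}$ shatters no set of size $2^t$.
    Suppose that it does, and index the elements of this set as $i_J$ for $J\subseteq[t]$.
    For each $j\in[t]$, there is $y^j\in\cY$ that differs from $x$ at $i_J$ exactly if $j\in J$.
    Hence, the pattern $J(i)=\{j\in[t]:y^j_i\ne x_i\}$ takes all $2^t$ values as $i$ ranges over $[m]$.

    Let $z^j=y^j-y^1$, and let $C$ be a basis of a lattice as in the hypothesis.
    The tuple $(z^1_i,\dots,z^t_i)$ is determined by the $i$-th row of $C$, so it takes at most $2\Delta^2(\beta t)^4+1$ values.
    Moreover, $J(i)=\{j:z^j_i\ne x_i-y^1_i\}$.
    The number $x_i-y^1_i$ equals one of the $t$ entries of the tuple or none of them, so each tuple gives rise to at most $t+1$ patterns.
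    This contradicts~\eqref{eq:t}.
\end{proof}

\section{Shortest vectors in a fixed $\ell_p$-norm}
Given a $\Delta$-modular lattice $\Lambda$ with span $W$ and weights $w$, the problem is to minimize
\[
    \Phi(y)=\sum_{i=1}^mw_i|y_i|^p
\]
over $\Lambda\setminus\{0\}$.
Until the last subsection, we fix an integer $\rho\ge1$ and assume that
\begin{equation}\label{eq:promise}
    \Phi(y)\ge1\qquad\forall y\in\Lambda\setminus\{0\}.
\end{equation}
Our goal is to list all $y\in\Lambda$ with $\Phi(y)\le\rho$, which we call the \emph{short} vectors.

Every circuit $c$ of $\Lambda$ satisfies $\|c\|_\infty\le\Delta$ and $1\le\Phi(c)\le\Delta^{p-1}\|c\|_w$.
Hence, $W$ is $\Delta^{-p}$-spread.
Since $\|y\|_w\le\Phi(y)$ for integer vectors, every short vector satisfies
\begin{equation}\label{eq:short}
    \|y\|_w\le\rho\qquad\text{and}\qquad\|y\|_\infty\le R,\qquad\text{where }R=\rho\Delta^p.
\end{equation}
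We will use the constants
\[
    \varepsilon=2^{-p-2},\qquad t=t(1,\rho/\varepsilon),\qquad k=k\bigl(1,\rho/\varepsilon,\varepsilon/(4\rho)\bigr),
\]
none of which depends on $\Delta$.

\subsection{The algorithm}
We maintain a set $S\subseteq[m]$, initially empty, and work in the projection $\Gamma=\Lambda/S$, whose span we denote by $V$.
A set $U\subseteq[m]$ is an \emph{obstruction} if $\delta(\Gamma_U)\ge2$.
This can be decided in polynomial time.
Indeed, if $C$ is a basis of $\Gamma_U$ and $C[I]$ is a non-singular square submatrix, then $\delta(\Gamma_U)=1$ if and only if $|\det C[I]|=1$ and $C\,C[I]^{-1}$ is totally unimodular.
The latter property can be tested in polynomial time (see~\cite[\S20]{Schrijver}).

For $Y\subseteq[m]$ and $a\in\Z^Y$, consider the problem
\begin{equation}\label{eq:lp}
    \begin{aligned}
        \min\ & \|y\|_w\\
        \text{s.\,t.}\ & y_i=a_i &&\qquad\forall i\in Y\\
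        & y\in V,
    \end{aligned}
\end{equation}
which can be written as a linear program.
We call an optimal solution $y$ \emph{reduced} if no nonzero $z\in V$ has its support in $\supp(y)\setminus Y$.
If there is such a $z$, then by optimality the objective is constant along $\pm z$ until some coordinate vanishes, so we can shrink the support of $y$.
Thus, if~\eqref{eq:lp} is feasible, a reduced solution can be found in polynomial time.

\begin{lemma}\label{lem:reduced}
    Let $y$ be a reduced solution of~\eqref{eq:lp} and $U=\supp y$.
    Then $w(U)\le\Delta\|y\|_w$.
    If $U$ is not an obstruction, then $y\in\Gamma$.
\end{lemma}
\begin{proof}
    We may assume $y\ne0$.
    Let $C$ be a basis of $\Gamma_U$ and write $y=Cu$.
    As $y$ is reduced, $C[Y]$ has full column rank, so there is a non-singular square submatrix $C[I]$ with $I\subseteq Y$.
    Let $q=|\det C[I]|\le\delta(\Gamma_U)\le\Delta$.
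    Since $C[I]u$ is integral, Cramer's rule shows that $qu$ is integral, and so $qy\in\Gamma$.
    Hence, the nonzero entries of $y$ have absolute value at least $1/\Delta$.
    If $U$ is not an obstruction, then $q=1$.
\end{proof}

The algorithm runs in phases.
To \emph{test} a set $U$ means to check whether it is an obstruction and, if so, to abandon the current phase and start a new one with $S\cup U$ in place of $S$.
A phase consists of three steps.
\begin{enumerate}
    \item[(i)] Set $Z=\emptyset$.
    As long as there is an $i\notin Z$ such that~\eqref{eq:lp} with the constraints $y_Z=0$ and $y_i=1$ has value at most $\varepsilon$, compute a reduced solution, test its support, and add $i$ to $Z$.
    \item[(ii)] For every $N\subseteq[m]$ with $|N|\le k$ and every $a\in\{-R,\dots,R\}^{Z\cup N}$, solve~\eqref{eq:lp} with $Y=Z\cup N$.
    Whenever the value is at most $\rho$, put a reduced solution into a list $\cL$, which is empty at the start of the phase.
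    Then test $\supp y^1\cup\dots\cup\supp y^t$ for all $y^1,\dots,y^t\in\cL$, repetitions allowed.
    \item[(iii)] Output all short vectors $y\in\Lambda$ with $y_{\overline S}\in\cL$, and stop.
\end{enumerate}
By the stopping condition of step~(i), the subspace $V_{\overline Z}$ is $\varepsilon$-spread once that step is complete.

\subsection{Analysis}
We first count the obstructions that can occur.
Set $\sigma=t\rho\Delta^2$.

\begin{lemma}\label{lem:phases}
    At most $\log_2\Delta$ phases are abandoned, and $w(S)\le\sigma$ holds throughout.
\end{lemma}
\begin{proof}
    If $U$ is an obstruction, then $\Lambda/(S\cup U)=\Gamma/U$, and $\delta(\Gamma/U)\le\delta(\Gamma)/2$ by Lemma~\ref{lem:product}.
    This gives the first claim.
    The second follows because every tested set has weight at most $t\rho\Delta$ by Lemma~\ref{lem:reduced}.
\end{proof}

The projection $\Gamma$ may contain vectors that are much shorter than those of $\Lambda$.
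The next lemma shows that step~(i) removes them with few coordinates.

\begin{lemma}\label{lem:Z}
    In every phase, $|Z|\le 2^{(2\Delta)^{O(1)}}$.
\end{lemma}
\begin{proof}
    For $i\in Z$, let $v^i$ be the reduced solution that was computed when $i$ was added.
    Its support is not an obstruction, so $v^i\in\Gamma$.
    Since $v^i$ is reduced, the section of $\Gamma$ on $\supp v^i$ has rank one, and hence it is generated by a vector with entries in $\{0,\pm1\}$.
    As $v^i_i=1$, we get $v^i\in\{0,\pm1\}^m$ and $w(\supp v^i)\le\varepsilon$.
    The vectors $v^i$ are pairwise distinct, because those computed after $v^i$ vanish at $i$.

    Let $\beta=(\sigma+1)\Delta^p$ and $H=\Delta\beta^2$.
    Among the vectors of $\Lambda$ that project to $v^i$, choose $u^i$ with minimum $\ell_1$-norm.
    We claim that $\|u^i\|_\infty\le H$.
    The support of $u^i$ has weight at most $\sigma+1$.
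    By Lemma~\ref{lem:dimension}, it therefore has a conformal decomposition $u^i=\sum_j\lambda_jc^j$ into at most $\beta^2$ circuits of $\Lambda$.
    If $c^j$ has a nonzero entry outside $S$, then $\lambda_j\le1$ by~\eqref{eq:conformal}.
    Otherwise, $u^i-c^j$ also projects to $v^i$, and $\lambda_j\le1$ by the choice of $u^i$.
    This proves the claim.

    Let $\cY$ be the set of vectors of $\Lambda$ whose support has weight at most $\sigma+1$.
    By Lemmas~\ref{lem:product} and~\ref{lem:dimension}, any $r$ of them lie in a $\Delta$-modular section of rank at most $(\beta r)^2$.
    Apply Lemma~\ref{lem:net} to $\cY$ with $x=0$, $\mu=w_S$, and $\eta=1/(4\sigma(2H)^p)$, and let $N$ be the resulting set.
    Suppose that two distinct vectors $u^i$ and $u^{i'}$ agree on $N$.
    Their difference $z$ belongs to $\cY$, and so $w(S\cap\supp z)\le\eta\sigma$.
    Outside $S$, the entries of $z$ are at most $2$ in absolute value and its support has weight at most $2\varepsilon$.
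    Thus,
    \[
        \Phi(z)\le(2H)^p\eta\sigma+2^p\cdot2\varepsilon=\tfrac14+\tfrac12<1,
    \]
    contradicting~\eqref{eq:promise}.
    It follows that $|Z|\le(2H+1)^{|N|}$.
    Finally, $H$ and $|N|\le k(\Delta,\beta,\eta)$ are polynomially bounded in $\Delta$.
\end{proof}

\begin{lemma}\label{lem:correct}
    If a phase reaches step~(iii), then $\cL$ contains the projection to $\Gamma$ of every short vector.
\end{lemma}
\begin{proof}
    Let $x$ be such a projection and let $\cY=\{y\in\cL:y_Z=x_Z\}$.
    The support of each member of $\cL$ has been tested, so $\cL\subseteq\Gamma$ by Lemma~\ref{lem:reduced}.
    In particular, each such support has weight at most $\rho$.

    Let $y^1,\dots,y^t\in\cY$ and let $U$ be the union of their supports.
    The differences $y^j-y^1$ lie in $\Gamma_{U\setminus Z}$.
    This lattice is $1$-modular, since it is a section of $\Gamma_U$ and $U$ has been tested.
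    Its rank is at most $(t\rho/\varepsilon)^2$ by Lemma~\ref{lem:dimension} applied to $V_{\overline Z}$.
    Hence, Lemma~\ref{lem:net} applies to $\cY$ with $1$ in place of $\Delta$ and $\beta=\rho/\varepsilon$.
    Taking $\mu_i=w_i|x_i|$ and $\eta=\varepsilon/(4\rho)$, we obtain a set $N$ with $|N|\le k$.

    By~\eqref{eq:short}, step~(ii) considers the program~\eqref{eq:lp} in which $a$ agrees with $x$ on $Z\cup N$, and $x$ is a feasible solution of value at most $\rho$.
    So there is $y\in\cY$ with $y_N=x_N$ and $\|y\|_w\le\|x\|_w$.
    Let $D=\supp(y-x)$.
    By the choice of $N$, we have $\|x_D\|_w=\mu(D)\le\eta\rho=\varepsilon/4$.
    As $x$ and $y$ agree outside $D$, we also have $\|y_D\|_w\le\|x_D\|_w$, and therefore $\|y-x\|_w\le\varepsilon/2$.
    Since $y-x$ lies in the $\varepsilon$-spread subspace $V_{\overline Z}$, this gives $\|y-x\|_\infty\le1/2$.
    Both vectors are integral, so $x=y\in\cL$.
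\end{proof}

By Lemma~\ref{lem:correct}, the algorithm outputs all short vectors.
Step~(ii) solves at most $(m+1)^k(2R+1)^{|Z|+k}$ linear programs, which also bounds $|\cL|$, and performs $|\cL|^t$ tests.
For step~(iii), choose $I\subseteq S$ with $|I|=\dim W_S$ such that no nonzero vector of $W_S$ vanishes on $I$.
Then every $y\in W$ is determined by $y_{\overline S}$ and $y_I$.
For each member of $\cL$, we thus only have to try $(2R+1)^{|I|}$ values of $y_I$, where $|I|\le(\sigma\Delta^p)^2$ by Lemmas~\ref{lem:dimension} and~\ref{lem:phases}.
Together with Lemmas~\ref{lem:phases} and~\ref{lem:Z}, this shows that there are at most $f(\Delta)\,m^k$ short vectors and that they are listed in time $f(\Delta)\,s^{O(1)}$, where $f$ is doubly exponential in a polynomial of $\Delta$.

\subsection{Finding the scale}
It remains to remove the assumption~\eqref{eq:promise}.
Let $\mathrm{opt}$ be the minimum of $\Phi$ on $\Lambda\setminus\{0\}$, and use linear programming to compute
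\[
    \ell=\min\{\|y\|_w:y\in W,\ y_i=1\text{ for some }i\in[m]\}.
\]
Then $W$ is $\ell$-spread, and so $\mathrm{opt}\ge\ell$.
By~\eqref{eq:conformal}, a conformal decomposition of a minimizer contains a circuit $c$ with $\|c\|_w\le\ell|c_i|\le\ell\Delta$, and so $\mathrm{opt}\le\Delta^p\ell$.

Starting with $L=\ell$, we run the algorithm with the weights $w/L$ and $\rho=\lceil2\gamma^p\rceil$, and we double $L$ as long as the output contains no nonzero vector $y$ with $\Phi(y)<2L$.
In each run we have $L\le\mathrm{opt}$, so~\eqref{eq:promise} holds for the scaled weights.
After at most $p\log_2\Delta+1$ runs we reach $\mathrm{opt}<2L$.
The output then contains every $y\in\Lambda$ with $\Phi(y)\le\gamma^p\,\mathrm{opt}$, which proves Theorem~\ref{thm:main}.

\section{Shortest vectors in symmetric norms}
The constant $\varepsilon$ above deteriorates as $p$ grows, because entries of absolute value $2$ become expensive.
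To treat all norms at once, we compare with \emph{ternary} vectors instead, by which we mean nonzero vectors with entries in $\{0,\pm1\}$.
Throughout this section, all weights are equal to $1$.

\subsection{A polynomial-size list}
The following lemma is due to Kuhlmann and Weismantel~\cite{KW}.
We include a proof of the form that we need.

\begin{lemma}\label{lem:ternary}
    Every $\Delta$-modular lattice $\Lambda$ of rank at least $\Delta^2$ contains a ternary vector.
\end{lemma}
\begin{proof}
    Let $A$ be a basis, let $q=\delta(\Lambda)$, and choose $I$ with $|\det A[I]|=q$.
    The matrix $M=A\,A[I]^{-1}$ contains an identity matrix and has maximal minors in $[-1,1]$, so all its minors lie in $[-1,1]$.
    Its columns generate a group in which $\Lambda$ has index $q$.
    Hence, some $q$ columns lie in the same coset of $\Lambda$.
    Let $M'$ be the matrix they form.
    Their pairwise differences and their sum are nonzero vectors of $\Lambda$.

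    Suppose that none of the differences is ternary.
    Then for all $a\ne b$, some row $h^{ab}$ of $M'$ has the entries $\pm(1,-1)$ in columns $a$ and $b$.
    Taking a $2\times2$ determinant with $h^{ab}$ shows that every row $h$ of $M'$ satisfies $|h_a+h_b|\le1$.
    The entries within a row of $M'$ are congruent modulo $1$.
    Thus, $h^{ab}$ has entries in $\{0,\pm1\}$ and no two of its nonzero entries are equal, so it vanishes outside columns $a$ and $b$.
    For any row $h$, the determinant of $h^{12},h^{23},\dots,h^{q-1,q},h$ is then $\pm\sum_ah_a$.
    We conclude that the sum of the columns of $M'$ is ternary.
\end{proof}

Let $\Lambda$ be a $\Delta$-modular lattice of rank $n$ with span $W$.
Let $L$ be the minimum support size of a ternary vector in $\Lambda$, or $L=m$ if there is none.

\begin{lemma}\label{lem:recover}
    For every $x\in\Lambda$ with $|\supp x|\le L$, there is a set $Y$ of $(2\Delta)^{O(1)}$ coordinates such that $x$ is the unique optimal solution of
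    \begin{equation}\label{eq:lp2}
        \min\{\|y\|_1:y\in W,\ y_Y=x_Y\}.
    \end{equation}
\end{lemma}
\begin{proof}
    Starting with $Z=\emptyset$, repeatedly pick a nonzero lattice vector that vanishes on $Z$ and has support size less than $L/\Delta^2$, and add one coordinate of its support to $Z$.
    The picked vectors are linearly independent.
    If there were $\Delta^2$ of them, the union $U$ of their supports would have size less than $L$, while $\Lambda_U$ would contain a ternary vector by Lemma~\ref{lem:ternary}.
    So the process stops with $|Z|<\Delta^2$.
    Every circuit of $\Lambda_{\overline Z}$ then has support size at least $L/\Delta^2$, and hence $W_{\overline Z}$ is $(L/\Delta^3)$-spread.

    Let $F=\supp x$, and let $\cY$ be the set of circuits $c$ of $\Lambda_{\overline Z}$ with $\|c_{\overline F}\|_1\le\|c_F\|_1$.
    Each $c\in\cY$ satisfies $|\supp c|\le2\|c_F\|_1\le2\Delta|F\cap\supp c|$, and therefore
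    \[
        |\supp c|\le2\Delta L\qquad\text{and}\qquad|F\cap\supp c|\ge L/(2\Delta^3).
    \]
    By the first inequality and Lemmas~\ref{lem:product} and~\ref{lem:dimension}, Lemma~\ref{lem:net} applies to $\cY$ with $\beta=2\Delta^4$.
    We use it with the zero vector in place of $x$, the characteristic vector of $F$ as $\mu$, and $\eta=1/(4\Delta^3)$.
    By the second inequality, no member of $\cY$ vanishes on the resulting set $N$.

    Set $Y=Z\cup N$, and let $z\in W\setminus\{0\}$ vanish on $Y$.
    No circuit in a conformal decomposition of $z$ belongs to $\cY$, so~\eqref{eq:conformal} yields $\|z_F\|_1<\|z_{\overline F}\|_1$.
    This is the null space property from compressed sensing (see~\cite{CDD}), and it gives
    $\|x+z\|_1\ge\|x\|_1-\|z_F\|_1+\|z_{\overline F}\|_1>\|x\|_1$.
\end{proof}

We solve~\eqref{eq:lp2} for all sets $Y$ of the size given by Lemma~\ref{lem:recover} and all integer values on $Y$ between $-n\Delta$ and $n\Delta$, and we keep the solutions that are nonzero lattice vectors.
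For fixed $\Delta$, this takes polynomial time.
The resulting list contains every nonzero $x\in\Lambda$ with $|\supp x|\le L$ and $\|x\|_\infty\le n\Delta$.

Now let $x$ be a shortest nonzero vector in some symmetric norm, and recall that such a norm is monotone in the absolute values of the entries.
If $|\supp x|>L$, then there is a ternary vector of support size $L$.
It is no longer than $x$ and belongs to the list.
Otherwise, consider a conformal decomposition of $x$.
All its coefficients are at most $1$, since a circuit with a larger coefficient would be shorter than $x$.
Hence, $\|x\|_\infty\le n\Delta$, and $x$ belongs to the list.
This proves the first part of Theorem~\ref{thm:sym}.

\subsection{Hardness}
We reduce from the problem of deciding whether a graph $G$ with vertex set $[n]$, where $n\ge3$, has a clique of size $q\le n$.
This problem is W[1]-hard with parameter $q$ and has no $f(q)\,n^{o(q)}$-time algorithm under the exponential time hypothesis (see~\cite[\S\S13--14]{Cygan}).

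Let $B$ be the matrix whose rows are the following linear forms in $x\in\Z^n$.
For every pair $u<v$, take $x_u-x_v$ twice if $u$ and $v$ are adjacent and once otherwise.
For every vertex $v$, take $n^2-\deg(v)$ copies of $x_v$.
Each row has at most one entry $1$ and at most one entry $-1$, so $B$ is totally unimodular.
The vectors $x\in\Z^n$ with $\sum_vx_v\equiv0\pmod q$ form a sublattice of index $q$.
Its image $\Lambda$ under $B$ is therefore $q$-modular.
Set
\[
    T=q(n-q)+n^2q-q(q-1),
\]
and choose an integer $p=O(\log n)$ with $2^p>T$.

\begin{lemma}\label{lem:hard}
    The graph $G$ has a clique of size $q$ if and only if $\Lambda$ contains a nonzero vector $y$ with $\|y\|_p^p\le T$.
\end{lemma}
\begin{proof}
    By the choice of $p$, only ternary vectors need to be considered.
    The forms $x_v$ and $x_u-x_v$ all occur in $B$.
    Hence, the ternary vectors of $\Lambda$ are the vectors $\pm B\chi_K$, where $\chi_K$ is the characteristic vector of a non-empty vertex set $K$ whose size $r$ is divisible by $q$.
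    If $K$ spans $e(K)$ edges, then
    \[
        \|B\chi_K\|_p^p=r(n-r)+n^2r-2e(K).
    \]
    For $r\ge2q$, this is at least $2q(n^2-n)>T$.
    For $r=q$, it is at most $T$ if and only if $K$ is a clique.
\end{proof}

As the reduction runs in polynomial time and has $\Delta=q$, Lemma~\ref{lem:hard} completes the proof of Theorem~\ref{thm:sym}.

\end{document}
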